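\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbf{L}}
\def\WW{\mathbf{W}}
\def\CC{\mathcal{C}_{[L,M]}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\bf Kolmogorov entropy estimates for\\ Hamilton--Jacobi equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Hamilton--Jacobi equation
\[
u_t+H(Du)~=~0,\qquad t\geq 0,\ x\in\R^d,
\]
with uniformly convex $H$, the solutions at a positive time can be described to accuracy $\ve$ on a bounded set with $O(\ve^{-d/2})$ bits, whereas their Lipschitz initial data require about $\ve^{-d}$ bits. In one space dimension a gain of this kind persists for nonlinear Hamiltonians that are not convex.

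We show that in several dimensions the gain can disappear altogether. If $H$ is a nondegenerate quadratic form with at least $\sqrt d$ eigenvalues of each sign, the Kolmogorov $\ve$-entropy of the solution set has the maximal order $\ve^{-d}$, uniformly in time. Indeed, stationary viscosity solutions interpolate arbitrary bounded values on a relatively dense set. For nondegenerate quadratic forms this happens in dimension four and in no lower dimension. Moreover, the convex rate $\ve^{-d/2}$ fails by a power for every smooth $H$ whose Hessian is nondegenerate at some point and has two eigenvalues of each sign there.
\end{abstract}

\section{Introduction}

Consider the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
u_t+H(Du)~=~0,\qquad t\geq0,\ x\in\R^d,
\end{equation}
where $H\in C^2(\R^d)$ and $Du$ is the spatial gradient. We normalize $H$ by
\begin{equation}\label{norm}
H(0)=0,\qquad DH(0)=0 .
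\end{equation}
Any slope $\bar p$ can be given the role of the origin. Namely, with $b=DH(\bar p)$, the function
\begin{equation}\label{gal}
(t,x)~\mapsto~u(t,x+tb)-\bar p\cdot(x+tb)+tH(\bar p)
\end{equation}
solves \eqref{HJ} for the Hamiltonian $H(\bar p+p)-H(\bar p)-b\cdot p$. Each Lipschitz datum $u_0$ has a unique Lipschitz viscosity solution $u(t,\cdot)=S_tu_0$, see~\cite{CL}. The semigroup $S_t$ is irreversible, since information on $u_0$ is lost at the singularities of the solution. In the context of conservation laws, Lax~\cite{Lax} proposed to measure the remaining information, and hence the resolution required of a numerical method, by the following quantity.

\begin{definition}
Given a subset $K$ of a metric space $X$ and $\ve>0$, the \emph{$\ve$-entropy} $\HH_\ve(K\,|\,X)\in[0,+\infty]$ is the base-2 logarithm of the least number of sets of diameter at most $2\ve$ needed to cover $K$.
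\end{definition}

When $d=1$, the derivative $u_x$ is the entropy solution of the conservation law with flux $H$. For a uniformly convex flux, its $\ve$-entropy in $\LL^1$ is of order $1/\ve$, by results of De Lellis and Golse~\cite{DLG} and of Ancona, Glass and Nguyen~\cite{AGN1}. Convexity is not essential in this dimension. The latter authors found in~\cite{AGN2} the order $\ve^{-m}$ for fluxes with a single inflection point of type $p^{m+1}$. Capuani, Dutta and Nguyen~\cite{CDN} gave upper bounds for fluxes without affine parts, which quantify the compactness theorem of Tartar~\cite{Ta}.

When $d\geq2$, Ancona, Cannarsa and Nguyen~\cite{ACN} proved that the $\ve$-entropy in $\WW^{1,1}$ is of order $\ve^{-d}$ if $H$ is uniformly convex. Weaker forms of convexity are treated by Bianchini, Dutta and Nguyen~\cite{BDN} and by Bianchini and Nguyen~\cite{BN}. These works rely on the Hopf--Lax formula. For nonconvex Hamiltonians, such as those of differential games, Evans~\cite{Ev} developed adjoint and compensated compactness methods, but we are not aware of any entropy estimate.

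The question studied here is whether nonlinearity alone compresses information in several dimensions, as it does in one. We work with the initial data
\begin{equation}\label{class}
\CC~\doteq~\big\{u_0:\R^d\to\R\ \big|\ \Lip(u_0)\leq M,\ \|u_0\|_{\LL^\infty}\leq LM\big\},
\end{equation}
and we compare solutions on the cube $\Omega\doteq(-L,L)^d$, endowed with the normalized Lebesgue measure. The $\ve$-entropy of $\CC$ in $\LL^\infty(\Omega)$ is of order $\ve^{-d}$, see~\cite{KT}. If $H$ is uniformly convex, the solutions at a time $T>0$ are uniformly semiconcave, and Bronshtein's theorem~\cite{Br} gives
\begin{equation}\label{convex}
\HH_\ve\big(S_T(\CC)\ |\ \LL^\infty(\Omega)\big)~=~O(\ve^{-d/2}).
\end{equation}
We shall drop convexity while keeping a nondegenerate Hessian. The Hamiltonian will satisfy one of the following {\bf standing assumptions}, in which $Q$ is a nondegenerate quadratic form on $\R^d$:
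\begin{itemize}
\item[{\bf (Q)}] $H=Q$.
\item[{\bf (P)}] $H(p)=Q(p)+O(|p|^{m+1})$ as $p\to0$, for some real $m>1$.
\end{itemize}
Under \eqref{norm}, every $H\in C^3$ with $\det D^2H(0)\neq0$ satisfies {\bf (P)} with $m=2$. We call \emph{index} of $Q$, and denote by $k$, the smaller of the numbers of its positive and of its negative eigenvalues. The main result shows that an index as small as $\sqrt d$ suppresses the compactness effect entirely.

\begin{theorem}\label{ThmQ}
Assume {\bf (Q)}, and let $L,M,T>0$.
\begin{itemize}
\item[(i)] If $k\geq\sqrt d$, there are constants $c,C>0$, depending only on $Q$, such that for $0<\ve\leq cLM$
\begin{align}
\HH_\ve\big(S_T(\CC)\ |\ \LL^\infty(\Omega)\big)~&\leq~C\Big(\frac{LM}{\ve}\Big)^d,\label{upQ}\\
\HH_\ve\big(S_T(\CC)\ |\ \LL^1(\Omega)\big)~&\geq~c\,\Big(\frac{LM}{\ve}\Big)^d.\label{lowQ}
\end{align}
\item[(ii)] If $k=1$, then
\begin{equation}\label{up1}
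\lim_{\ve\to0}~\ve^d\cdot\HH_\ve\big(S_T(\CC)\ |\ \LL^\infty(\Omega)\big)~=~0.
\end{equation}
\end{itemize}
\end{theorem}

In case (i) the solutions at any time thus have the same order of entropy as the data, in every $\LL^q(\Omega)$. The simplest instance is
\[
u_t+u_{x_1}^2+u_{x_2}^2-u_{x_3}^2-u_{x_4}^2~=~0 .
\]
By \eqref{convex} and \eqref{up1}, up to linear changes of variables this is the only nondegenerate quadratic example with maximal entropy in dimension $d\leq4$. The lower bound reflects an interpolation property of stationary solutions. Recall that a set is \emph{relatively dense} if it meets every ball of some fixed radius.

\begin{theorem}\label{ThmInt}
Assume {\bf (Q)} with $k\geq\sqrt d$. There is a relatively dense set $\Lambda\subset\R^d$ such that every function $\theta:\Lambda\to[0,1]$ extends to a $1$-Lipschitz viscosity solution $U^\theta:\R^d\to[0,1]$ of $Q(DU)=0$. The extension $\theta\mapsto U^\theta$ can be chosen to be an isometry for the uniform norms.
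\end{theorem}

\begin{remark}
An indefinite form vanishes on subspaces of dimension $k$, and every Lipschitz function whose gradient lies in such a subspace is a stationary solution. This does not explain the above theorems. These functions depend on $k\leq d/2$ variables, so their entropy is compatible with \eqref{convex}. They are also present when $k=1$.
\end{remark}

The failure of \eqref{convex} does not require $H$ to be quadratic.

\begin{theorem}\label{ThmP}
Assume {\bf (P)} with $k\geq2$, and set $n\doteq\min\{d,k^2\}$. Given $L,M,T>0$, there is $\Gamma>0$ such that, for every sufficiently small $\ve>0$,
\begin{equation}\label{lowP}
\HH_\ve\big(S_T(\CC)\ |\ \LL^1(\Omega)\big)~\geq~\frac{\Gamma}{\ve^{\alpha}},\qquad\quad
\alpha~=~\frac d2+\frac n2\cdot\frac{m-1}{m+1}.
\end{equation}
Under {\bf (Q)} one can take $\alpha=(d+n)/2$. If $k\geq\sqrt d$, one also has
\begin{equation}\label{lowW}
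\HH_\ve\big(S_T(\CC)\ |\ \WW^{1,1}(\Omega)\big)~\geq~\frac{\Gamma}{\ve^{md}}.
\end{equation}
\end{theorem}

\begin{remark}
For every $H\in C^3$ whose Hessian at the origin is nondegenerate of index $k\geq\sqrt d$, the exponents in \eqref{lowP} and \eqref{lowW} are $2d/3$ and $2d$, against $d/2$ and $d$ in the uniformly convex case. The order $\ve^{-md}$ is the $d$-th power of the one found in~\cite{AGN2} for a flux of type $p^{m+1}$, as if the nondegenerate term $Q$ were absent. For such a $Q$ and an integer $l\geq2$, the polynomial $H(p)=Q(p)+|p|^{2l}$ is affine on no segment, and yet $\alpha=d\,(1-\frac1{2l})$ is arbitrarily close to $d$.
\end{remark}

Some questions remain open. We do not know whether the entropy is $o(\ve^{-d})$ under {\bf (Q)} when $2\leq k<\sqrt d$, nor its exact order when $k=1$. We prove no upper bound matching Theorem~\ref{ThmP}.

The lower bounds of~\cite{AGN1,AGN2,ACN} come from solutions without shocks, constructed backward in time. Here we instead trap the solution between stationary barriers. The barriers are built from the distance to two sets $A$ and $B$. Each set consists of a disk together with affine subspaces attached along its boundary. The two disks cross, and this pins the value of the solution at the crossing point for all times. On the other hand, the translates of $A$ and $B$ by distinct points of $\Lambda$ stay apart, so the pinned values are independent of each other. In dimension four, the configuration was suggested by planar sets that are weakly linearly convex but not linearly convex, whose study goes back to Aizenberg and Zelinskii; see~\cite{Os}.

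Section~\ref{sec:not} fixes the notation and recalls the known results that we use. Section~\ref{sec:up} contains the upper bounds. Section~\ref{sec:low}, which can be read independently of Section~\ref{sec:up}, contains the lower bounds and the proof of Theorem~\ref{ThmInt}.

\section{Notations and preliminaries}\label{sec:not}

We shall write
\begin{itemize}
\item $D^+v(x)$ and $D^-v(x)$ for the super- and subdifferential of $v$ at $x$;
\item $P^\perp$ for the Euclidean orthogonal complement of a subspace $P$;
\item $e_1,e_2,\dots$ for the canonical basis vectors, and $s_+\doteq\max\{s,0\}$;
\item $c,C$ for positive constants that may change from line to line.
\end{itemize}
A function $v$ is a viscosity subsolution of $Q(Dv)=0$ if $Q\leq0$ on every $D^+v(x)$, and a supersolution if $Q\geq0$ on every $D^-v(x)$. Sub- and supersolutions are stable under locally uniform limits, and a decreasing limit of subsolutions is an upper semicontinuous subsolution. For these facts and the next lemma see~\cite{Ba,CL}.

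\begin{lemma}\label{visc}
Let $H$ be locally Lipschitz, with Lipschitz constant $c_M$ on $\{|p|\leq M\}$. A Lipschitz subsolution of \eqref{HJ} that lies below a Lipschitz supersolution at $t=0$ does so for all $t>0$. If $u_0,v_0$ are $M$-Lipschitz, then so are $S_tu_0,S_tv_0$, and
\begin{equation}\label{speed}
|S_tu_0(x)-S_tv_0(x)|~\leq~\sup_{|\xi-x|\leq c_Mt}|u_0(\xi)-v_0(\xi)|.
\end{equation}
In particular, $S_t(\CC)\subseteq\CC$ when $H(0)=0$.
\end{lemma}

\begin{lemma}\label{count}
\begin{itemize}
\item[(i)] {\rm (\cite{KT})} For $0<\ve\leq LM$ one has $\HH_\ve(\CC\,|\,\LL^\infty(\Omega))\leq C(LM/\ve)^d$, with $C=C(d)$.
\item[(ii)] {\rm (Varshamov--Gilbert, \cite[Lemma 4.7]{Ma})} The set $\{0,1\}^N$ contains at least $2^{N/8}$ words, any two of which differ in at least $N/4$ places.
\end{itemize}
\end{lemma}

\begin{lemma}\label{bohr}
If $F\subset\R^n$ is finite and $\sigma>0$, then $\{\gamma\in\Z^n\ |\ \dist(\xi\cdot\gamma,\Z)\leq\sigma\ \ \forall\,\xi\in F\}$ is relatively dense.
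\end{lemma}
\begin{proof}
The image of the homomorphism $\gamma\mapsto(\xi\cdot\gamma)_{\xi\in F}\in(\R/\Z)^F$ is totally bounded. Hence some finite set $Z\subset\Z^n$ has an image that is $\sigma$-dense in it. Every point of $\Z^n$ then differs from a point of the set in the statement by an element of $Z$.
\end{proof}

The last result is Atkinson's recurrence theorem~\cite{At}, applied on each ergodic component.

\begin{lemma}\label{atk}
Let $\tau$ be an invertible measure preserving map of a standard probability space, let $\phi$ be integrable, and set $s_j=\sum_{i=0}^{j-1}\phi\circ\tau^i$. If $s_j/j\to0$ almost surely, then $\liminf_{j}|s_j|=0$ almost surely.
\end{lemma}

\section{Upper compactness estimates}\label{sec:up}

The bound \eqref{upQ} follows at once from Lemmas~\ref{visc} and~\ref{count}(i). The rest of this section proves \eqref{up1}, so let $k=1$, and hence $d\geq2$. A linear change of variables, possibly combined with $u\mapsto-u$, reduces the problem to
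\[
Q(p)~=~|p'|^2-p_d^2,\qquad p=(p',p_d)\in\R^{d-1}\times\R,
\]
at the price of enlarging $L$ and $M$. We write $x=(x',y)$ accordingly. We shall show that, at most points, a solution looks on small scales like an affine function plus a plane wave.

\subsection{Stationary solutions for forms of index one}

A \emph{causal curve} is the graph $\{(\varphi(y),y)\}$ of a $1$-Lipschitz map $\varphi$ from an interval into $\R^{d-1}$. Part (ii) of the next lemma is an analogue of the timelike tube theorem of Borchers~\cite{Bo}.

\begin{lemma}\label{tube}
Let $v$ be a Lipschitz viscosity solution of $Q(Dv)=0$ in $\R^d$.
\begin{itemize}
\item[(i)] Every point $b$ lies on a causal curve, defined for all $y\in\R$, along which $v\leq v(b)$.
\item[(ii)] The maximum of $v$ is the same on any two compact causal curves with the same endpoints.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} The function $v$ is a supersolution of both equations $\pm v_y+|D_{x'}v|=0$. Regarding $\pm y$ as time and comparing with the explicit solution, we get
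\[
v(x',y)~\geq~\min_{|\xi-x'|\leq|y-y_0|}v(\xi,y_0)\qquad\forall~x',\,y,\,y_0 .
\]
We apply this repeatedly, starting from $b$, with steps $\pm1/j$ in $y$. This produces polygonal causal curves with vertices in $\{v\leq v(b)\}$. Any limit of them as $j\to\infty$ satisfies (i).

\smallskip
{\bf 2.} Let $\varphi_0,\varphi_1$ define two compact causal curves with the same endpoints. If the chord has slope of norm one, both curves coincide with it. Otherwise each can be uniformly approximated, keeping the endpoints, by $C^1$ maps with $|\dot\varphi|<1$. So we may assume that $\varphi_0,\varphi_1$ are of this type. Let $G_s$ be the graph of $\varphi_s=(1-s)\varphi_0+s\varphi_1$. By symmetry it suffices to rule out
\[
\max_{G_0}v~<~c~<~\max_{G_1}v .
\]
Suppose this holds, and set $E=\{v\geq c\}$. Since $\dist(G_0,E)>0=\dist(G_1,E)$, there is $s$ such that $\varrho\doteq\dist(G_s,E)$ satisfies $0<\varrho<\dist(G_0,E)$. Let $z\in G_s$ and $a\in E$ realize this distance. Then $z$ is not an endpoint, so $a-z$ is orthogonal to the tangent vector $(\dot\varphi_s,1)$ at $z$. As $|\dot\varphi_s|<1$, this gives $Q(a-z)>0$.

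On the other hand, since $Q$ is homogeneous, $\Phi(v)$ is a subsolution for every increasing diffeomorphism $\Phi$ of $\R$. By stability the same holds for every continuous nondecreasing $\Phi$. Hence the indicator function of $E$, being the decreasing limit of $\min\{1,(1+j(v-c))_+\}$, is a subsolution. It is touched from above at $a$ by $x\mapsto1+|x-z|^2-\varrho^2$. Thus $Q(a-z)\leq0$, a contradiction.
\end{proof}

\begin{lemma}\label{liou}
Let $v$ be as in Lemma~\ref{tube}, and assume that
\begin{equation}\label{rec}
\sup_{b+W}v~=~\sup_{\R^d}v\qquad\text{for every $b\in\R^d$ and every nonempty open cone $W$}.
\end{equation}
Then $v(x',y)=g(y-\omega\cdot x')$ for some function $g$ and some unit vector $\omega$.
\end{lemma}
\begin{proof}
{\bf 1.} For $|\omega|\leq1$ we have
\[
(s\mp y)^2-|s\omega\mp x'|^2~=~s^2(1-|\omega|^2)\mp2s(y-\omega\cdot x')+y^2-|x'|^2 .
\]
Hence the segment from $(x',y)$ to $\pm s(\omega,1)$ is causal for all large $s$, provided that
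\begin{equation}\label{caus}
|\omega|<1\qquad\text{or}\qquad\pm(y-\omega\cdot x')<0 .
\end{equation}
Now suppose that $v\leq c<\sup v$ on two rays $\{b\pm s(\omega_\pm,1)\,|\,s\geq0\}$, with $|\omega_\pm|\leq1$. We claim that
\begin{equation}\label{claim}
\omega_+=\omega_-\qquad\text{and}\qquad|\omega_\pm|=1 .
\end{equation}
Otherwise, the points satisfying \eqref{caus} for both $(+,\omega_+)$ and $(-,\omega_-)$ form a nonempty open cone $W$. Each point of $b+W$ lies on a causal curve joining the two rays. Lemma~\ref{tube}(ii) then gives $v\leq c$ on $b+W$, which contradicts \eqref{rec}.

\smallskip
{\bf 2.} Let $v(b)<\sup v$. By Lemma~\ref{tube}(ii), $v\leq v(b)$ on the segments joining $b$ to the points of the curve in Lemma~\ref{tube}(i). Sending these points to infinity in both directions, we find two rays as in Step 1. Therefore $v\leq v(b)$ on a line $b+\R(\omega,1)$ with $|\omega|=1$.

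For $\eta,s>0$, the segment with endpoints $b\pm(s(\omega,1)+\eta e_d)$ is causal and lies within distance $\eta$ of this line. By \eqref{caus}, any given point of the hyperplane
\[
\Pi_b~\doteq~b+\{y=\omega\cdot x'\}
\]
lies on a causal curve with the same endpoints when $s$ is large. So $v\leq v(b)+\eta\Lip(v)$ at that point. Letting $\eta\to0$, we obtain $v\leq v(b)$ on $\Pi_b$.

\smallskip
{\bf 3.} Any two hyperplanes obtained in Step 2 have the same $\omega$. Otherwise they intersect, and a common point is the origin of two rays violating \eqref{claim}. Consider a hyperplane parallel to them on which $v$ is not identically equal to $\sup v$. By Step 2, $v<\sup v$ on all of it. By Step 2 again, each of its points maximizes $v$ on it. So $v$ is constant on every such hyperplane.
\end{proof}

\subsection{Behaviour on small scales}

Fix $K>0$. Let $\mathcal X$ be the space of $K$-Lipschitz functions $U:\R^{1+d}\to\R$ with $U(0)=0$. It is compact and metrizable for locally uniform convergence, and translations act on it by $\tau_ZU\doteq U(Z+\cdot)-U(Z)$. Define
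\[
\mathcal P~\doteq~\big\{x\mapsto\bar p\cdot x+g(e\cdot x)\ \big|\ |\bar p|\leq K,\ |e|=1,\ \Lip(g)\leq2K,\ g(0)=0\big\}.
\]

\begin{lemma}\label{erg}
Let $\mathbb P$ be a translation invariant Borel probability measure on $\mathcal X$, concentrated on viscosity solutions of $U_t+Q(DU)=0$ in $\R^{1+d}$. Then $U(0,\cdot)\in\mathcal P$ almost surely.
\end{lemma}
\begin{proof}
{\bf 1.} For $Z\in\mathbb Q^{1+d}$ we have $U(jZ)=\sum_{i=0}^{j-1}(\tau_{iZ}U)(Z)$. By Birkhoff's theorem, $\ell_U(Z)\doteq\lim_jU(jZ)/j$ exists almost surely. As $U$ is Lipschitz, this limit is unchanged when $U$ is replaced by any $\tau_YU$. Thus $\ell_U(Z)$ is the conditional expectation of $U(Z)$ given the events invariant under all translations. The identity $U(Y+Z)=U(Y)+(\tau_YU)(Z)$ then shows that $\ell_U$ is additive. Using the Lipschitz bound again, almost surely $\ell_U$ extends to a linear function and
\[
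U(Z)~=~\ell_U(Z)+o(|Z|)\qquad\text{as }|Z|\to\infty .
\]
Being a limit of rescalings of $U$, the function $\ell_U$ solves the equation. So $\ell_U(t,x)=\bar p\cdot x-tQ(\bar p)$, where $\bar p=\bar p(U)$ is translation invariant and $|\bar p|\leq K$.

\smallskip
{\bf 2.} Let $V$ be obtained from $U$ by \eqref{gal}. It solves the same equation, and $V(Z)=o(|Z|)$. Following B\'enilan and Crandall~\cite{BC}, we use the scaling identity $S_s(\lambda w)=\lambda S_{\lambda s}w$. Take $w=V(t-s,\cdot)$ and $\lambda=1+h/s$, with $0<h\leq s$. By \eqref{speed},
\[
|\lambda V(t+h,x)-V(t,x)|~\leq~\frac hs\,\sup_{|\xi-x|\leq Cs}|V(t-s,\xi)| .
\]
Letting $s\to\infty$, we see that $V$ does not depend on $t$. Hence $v(x)\doteq U(0,x)-\bar p\cdot x$ solves $Q(Dv)=0$.

\smallskip
{\bf 3.} For $a,e\in\mathbb Q^d$, the numbers $v(a+je)-v(a)$ are Birkhoff sums for $\tau_{(0,e)}$, and they are $o(j)$. By Lemma~\ref{atk}, almost surely $\limsup_jv(a+je)\geq v(a)$ for all such $a,e$. If $e$ belongs to an open cone $W$, then $a+je\in b+W$ for large $j$. So \eqref{rec} holds, and Lemma~\ref{liou} applies.
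\end{proof}

\noindent{\bf Proof of the upper bound \eqref{up1} of Theorem~\ref{ThmQ}.}

\smallskip
{\bf 1.} Extend each solution with datum $u_0\in\CC$ by $u(t,\cdot)=u_0$ for $t<0$. These functions have a common Lipschitz constant $K$ in $(t,x)$. Let $\Omega'$ be a cube containing the $c_MT$-neighbourhood of $\Omega$, and fix $R\geq2$. For $Z=(t,x)$ set
\[
U_Z~\doteq~\ve^{-1}\big(u(Z+\ve\,\cdot)-u(Z)\big)~\in~\mathcal X .
\]
Call $Z$ \emph{bad} if $U_Z$ belongs to the closed set
\[
\mathcal B~\doteq~\big\{U\in\mathcal X\ \big|\ \|U(0,\cdot)-w\|_{\LL^\infty([-R,R]^d)}\geq1\ \ \forall\,w\in\mathcal P\big\}.
\]
We claim that the measure of the set of bad points in $[T/2,T]\times\Omega'$ tends to zero with $\ve$, uniformly in $u$.

Suppose that this fails along a sequence of solutions and of scales $\ve\to0$. Push forward the normalized Lebesgue measure of $[T/2,T]\times\Omega'$ by $Z\mapsto U_Z$, and let $\mathbb P$ be a weak limit point. It is translation invariant, because $\tau_YU_Z=U_{Z+\ve Y}$. It is concentrated on solutions in $\R^{1+d}$, because $U_Z$ is a solution for $t>-T/(2\ve)$. Finally $\mathbb P(\mathcal B)>0$, because $\mathcal B$ is closed. This contradicts Lemma~\ref{erg}.

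\smallskip
{\bf 2.} In this step $C$ is independent of $R$ and $\ve$. By monotonicity it suffices to consider those $\ve$ for which $\Omega'$ splits into $N=|\Omega'|/(R\ve)^d$ cubes of side $R\ve$. If $\ve$ is small, Step 1 provides for each $u$ a time $t\in[T/2,T]$ at which at most $R^{1-d}N$ of these cubes consist entirely of bad points. We encode $u$ by the following data.
\begin{itemize}
\item The time $t$ up to $\ve$, and the list of these exceptional cubes. This takes $C\log(1/\ve)+N$ bits.
\item The values of $u(t,\cdot)$ at the centres of the cubes, up to $\ve$. Adjacent values differ by at most $KR\ve$, so this takes $C\log(1/\ve)+CN\log R$ bits.
\item On each exceptional cube, the function $u(t,\cdot)$ minus its central value, up to $C\ve$. By Lemma~\ref{count}(i) this takes $CR^d$ bits per cube.
\item The same on each remaining cube. After rescaling, this function is within distance $2$ of $\mathcal P$, since $\mathcal P$ is invariant under $w\mapsto w(\xi+\cdot)-w(\xi)$. It suffices to specify $\bar p$ and $e$ up to $1/R$, and $g$ up to $1$ on an interval of length $CR$. This takes $CR$ bits per cube.
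\end{itemize}
The total is at most $CNR+C\log(1/\ve)$ bits. Two solutions with the same code differ by at most $C\ve$ on $\Omega'$ at some time $t\leq T$. By \eqref{speed}, they differ by at most $C\ve$ on $\Omega$ at time $T$. Therefore
\[
\limsup_{\ve\to0}~\ve^d\cdot\HH_\ve\big(S_T(\CC)\ |\ \LL^\infty(\Omega)\big)~\leq~CR^{1-d},
\]
and \eqref{up1} follows by letting $R\to\infty$.\qed

\section{Lower compactness estimates}\label{sec:low}

\subsection{A configuration of null subspaces}

The first lemma provides the two disks and the subspaces to be attached to them. Below, $\partial\Delta$ denotes the boundary of a ball $\Delta$ within the subspace that it spans.

\begin{lemma}\label{conf}
Let $k\geq2$ and $2k\leq n\leq k^2$. There exist
\begin{itemize}
\item a quadratic form $Q$ on $\R^n$ with $n-k$ positive and $k$ negative eigenvalues,
\item subspaces $V_\pm\subset\R^n$ and closed balls $\Delta_\pm\subset V_\pm$ centred at the origin,
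\item compact sets $A_1,\dots,A_I$ with union $\partial\Delta_+$, and compact sets $B_1,\dots,B_k$ with union $\partial\Delta_-$,
\item vectors $\xi_{ij}\in\R^n$, for $1\leq i\leq I$ and $1\leq j\leq k$,
\end{itemize}
with the following properties.
\begin{itemize}
\item[(a)] $Q\leq0$ on $V_+^\perp$ and $Q\geq0$ on $V_-^\perp$. Moreover, $Q$ vanishes on each of the subspaces $E_i\doteq\spn\{\xi_{i1},\dots,\xi_{ik}\}$ and $F_j\doteq\spn\{\xi_{1j},\dots,\xi_{Ij}\}$.
\item[(b)] If $a\in A_i$ and $b\in B_j$, then $|\xi_{ij}\cdot(a-b)|>0$.
\item[(c)] If $a\in A_i$ and $b\in\Delta_-$, then $\max_j|\xi_{ij}\cdot(a-b)|>0$.
\item[(d)] If $a\in\Delta_+$ and $b\in B_j$, then $\max_i|\xi_{ij}\cdot(a-b)|>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\R^n=\R^k\times\R^k\times\R^r$, where $0\leq r=n-2k\leq k^2-2k$, and set
\[
Q_\eta(p,q,\zeta)~\doteq~p\cdot q+\eta|\zeta|^2,\qquad V_-~\doteq~\R^k\times\{0\}\times\{0\},\qquad V_+~\doteq~V_-^\perp .
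\]
For $\eta>0$ the form $Q_\eta$ has the required signature and the required signs on $V_\pm^\perp$. We carry out the construction for $\eta=0$ and then perturb it.

\smallskip
{\bf 1.} With indices taken modulo $k$, define skew-symmetric matrices $J_1,\dots,J_k$ and, for $\nu\in(0,\infty)^k$, positive weights by
\[
J_j\nu~\doteq~\nu_{j+1}e_j-\nu_je_{j+1},\qquad\mu_j(\nu)~\doteq~\frac1{\nu_j\nu_{j+1}},\qquad\mu~\doteq~\sum_j\mu_j .
\]
Since $\mu_jJ_j\nu=e_j/\nu_j-e_{j+1}/\nu_{j+1}$, we have
\begin{equation}\label{rel}
\sum_j\mu_j(\nu)\,J_j\nu~=~0 .
\end{equation}
The vectors $J_1\nu,\dots,J_{k-1}\nu$ are linearly independent. So, up to a factor, \eqref{rel} is the only linear relation among $J_1\nu,\dots,J_k\nu$. As $\mu\neq0$, these $k$ points are affinely independent.

Consider the functions $\mu_j\nu_s$ of $\nu$. Those with $s\notin\{j,j+1\}$ are $k(k-2)$ distinct Laurent monomials, and the others are $1/\nu_1,\dots,1/\nu_k$. Together they span a space of dimension $k^2-k\geq k+r$. This space contains the linearly independent functions $\mu\nu_1,\dots,\mu\nu_k$. We can therefore choose pairs $(j_l,s_l)$, $1\leq l\leq r$, such that
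\begin{equation}\label{ind}
\mu\nu_1,\ \dots,\ \mu\nu_k,\ \mu_{j_1}\nu_{s_1},\ \dots,\ \mu_{j_r}\nu_{s_r}\qquad\text{are linearly independent.}
\end{equation}
Let $G_j:\R^k\to\R^r$ be the linear map whose $l$-th component is $\nu_{s_l}$ if $j_l=j$, and zero otherwise. Define the linear maps
\[
\xi_j^\eta(\nu)~\doteq~\big(J_j\nu-\eta\,G_j^TG_j\nu,\ \nu,\ G_j\nu\big).
\]
Since $J_j\nu\cdot\nu=0$,
\begin{equation}\label{null}
Q_\eta\big(\xi_j^\eta(\nu)\big)~=~0\qquad\forall~\nu\in\R^k .
\end{equation}
By \eqref{rel}, the vector $\sum_j\mu_j(\nu)\xi_j^0(\nu)$ lies in $V_+$. Its $k+r$ components in $V_+$ are exactly the functions \eqref{ind}.

\smallskip
{\bf 2.} Let $\Delta_+$ be the closed unit ball of $V_+$. By \eqref{ind}, for each $a\in\partial\Delta_+$ there is $\nu\in(0,\infty)^k$ with $\sum_j\mu_j(\nu)\,\xi_j^0(\nu)\cdot a\neq0$. By continuity and compactness, we find compact sets $A_1,\dots,A_I$ with union $\partial\Delta_+$, where $I\geq2$, and points $\nu^1,\dots,\nu^I\in(0,\infty)^k$, such that the vectors $\xi_{ij}\doteq\xi_j^0(\nu^i)$ satisfy
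\begin{equation}\label{star}
\sum_j\mu_j(\nu^i)\,\xi_{ij}\cdot a_j~\neq~0\qquad\forall~a_1,\dots,a_k\in A_i .
\end{equation}
On the other hand, by \eqref{rel},
\begin{equation}\label{zero}
\sum_j\mu_j(\nu^i)\,\xi_{ij}\cdot b~=~0\qquad\forall~b\in V_- .
\end{equation}
These two relations give (c), for any ball $\Delta_-\subset V_-$.

For a map $\iota:\{1,\dots,k\}\to\{1,\dots,I\}$ one computes
\[
\det\big(J_1\nu^{\iota(1)},\dots,J_k\nu^{\iota(k)}\big)~=~\prod_j\nu_{j+1}^{\iota(j)}-\prod_j\nu_j^{\iota(j)} .
\]
As a polynomial in $\nu^1,\dots,\nu^I$, this vanishes identically only if $\iota$ is constant. Condition \eqref{star} is open in $\nu^i$. After a small change of the $\nu^i$, we may thus assume that the determinant is nonzero for every nonconstant $\iota$. Then there is $\kappa>0$ such that
\begin{equation}\label{gen}
\max_j|\xi_{\iota(j)j}\cdot b|~\geq~\kappa|b|\qquad\text{for all $b\in V_-$ and all nonconstant $\iota$}.
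\end{equation}

\smallskip
{\bf 3.} Set $\beta\doteq\max_{i,j}|\xi_{ij}|$, and let $\Delta_-$ be the closed ball of $V_-$ of radius $2\beta/\kappa$. Let $O_j$ be the relatively open set of points $b\in\partial\Delta_-$ such that
\begin{equation}\label{Oj}
\xi_{ij}\cdot b\notin\xi_{ij}\cdot A_i\quad\forall~i,\qquad\text{and}\qquad\max_i|\xi_{ij}\cdot b|>\beta .
\end{equation}
We claim that $O_1,\dots,O_k$ cover $\partial\Delta_-$. Suppose that $b\in\partial\Delta_-$ belongs to none of them. For each $j$ we choose an index $\iota(j)$. If the second condition in \eqref{Oj} fails, $\iota(j)$ is arbitrary. Otherwise $\iota(j)$ is an index for which the first condition fails. In both cases $|\xi_{\iota(j)j}\cdot b|\leq\beta$, so \eqref{gen} forces every such choice of $\iota$ to be constant. Since $k,I\geq2$, no value $\iota(j)$ can have been arbitrary. Hence there are an index $i$ and points $a_j\in A_i$ with $\xi_{ij}\cdot b=\xi_{ij}\cdot a_j$ for all $j$. This contradicts \eqref{star} and \eqref{zero}, and proves the claim.

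Choose compact sets $B_j\subset O_j$ with union $\partial\Delta_-$. The two conditions in \eqref{Oj} give (b) and (d), respectively.

\smallskip
{\bf 4.} By compactness, (b), (c) and (d) persist under small changes of the $\xi_{ij}$. It remains to make such a change so that (a) holds for $Q_\eta$, with $\eta>0$ small. Fix $i$ and consider the system
\begin{equation}\label{sys}
Q_\eta\big(\xi_j^\eta(z_j)-\xi_l^\eta(z_l)\big)~=~0,\qquad1\leq j<l\leq k,
\end{equation}
in the unknowns $z_1,\dots,z_k\in\R^k$. For $\eta=0$ the left-hand side equals $(J_jz_j-J_lz_l)\cdot(z_j-z_l)$, so $z_1=\dots=z_k=\nu^i$ is a solution. Writing $w_j=J_j\nu^i$, the differential at this solution is
\[
(\dot z_1,\dots,\dot z_k)~\mapsto~\big((w_j-w_l)\cdot(\dot z_j-\dot z_l)\big)_{j<l}.
\]
This map is onto. Indeed, taking $\dot z_j=Sw_j$ with $S$ symmetric, we obtain the values of the quadratic form of $S$ on the edges $w_j-w_l$. By Step 1 the vectors $w_j-w_k$, $j<k$, are linearly independent, so by polarization these values can be prescribed at will.

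By the implicit function theorem, \eqref{sys} has solutions $z_j^i(\eta)$ that tend to $\nu^i$ as $\eta\to0$. Fix a small $\eta>0$, take $Q=Q_\eta$, and replace $\xi_{ij}$ by $\xi_j^\eta(z_j^i(\eta))$. By \eqref{null}, $Q$ vanishes on $F_j$. By \eqref{null} and \eqref{sys}, it vanishes on $\xi_{i1},\dots,\xi_{ik}$ and on their differences, hence on $E_i$.
\end{proof}

\begin{lemma}\label{sets}
Let $Q$ be a nondegenerate quadratic form on $\R^n$ of index $k\geq\sqrt n$. There are closed sets $A,B\subset\R^n$, both containing the origin, and a relatively dense set $\Lambda\subset\R^n$, such that:
\begin{itemize}
\item[(i)] for every $a\in A$ there is a subspace $P$, with $Q\leq0$ on $P^\perp$, such that $a+v\in A$ for all small $v\in P$;
\item[(ii)] for every $b\in B$ there is a subspace $P$, with $Q\geq0$ on $P^\perp$, such that $b+v\in B$ for all small $v\in P$;
\item[(iii)] $\dist(\gamma+A,\,\gamma'+B)\geq1$ for all distinct $\gamma,\gamma'\in\Lambda$.
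\end{itemize}
\end{lemma}
\begin{proof}
Since $2k\leq n\leq k^2$, we have $k\geq2$. By dilation, it is enough to obtain (iii) with any positive constant in place of $1$. The statement is then invariant under linear changes of coordinates. It is also invariant under $Q\mapsto-Q$, which exchanges $A$ and $B$. So we may assume that $Q$ is the form of Lemma~\ref{conf}.

Shrink the sets of that lemma by a common factor, so that $|a-b|\leq1/2$ and $|\xi_{ij}\cdot(a-b)|\leq1/2$ for all $i,j$ and all $a\in\Delta_+$, $b\in\Delta_-$. Define
\[
A~\doteq~\Delta_+\cup\,\bigcup_i\big(A_i+E_i^\perp\big),\qquad\quad B~\doteq~\Delta_-\cup\,\bigcup_j\big(B_j+F_j^\perp\big).
\]
By (a), property (i) holds with $P=V_+$ on $\Delta_+\setminus\partial\Delta_+$, and with $P=E_i^\perp$ on $A_i+E_i^\perp$. Property (ii) follows in the same way.

By compactness, the quantities in (b), (c), (d) are at least $3\sigma$, for some $\sigma>0$. Let $\Lambda$ be the set given by Lemma~\ref{bohr} for this $\sigma$ and $F=\{\xi_{ij}\}$. Take $a\in A$, $b\in B$ and distinct $\gamma,\gamma'\in\Lambda$. If $a\in\Delta_+$ and $b\in\Delta_-$, then $|\gamma+a-\gamma'-b|\geq1/2$. In every other case one of (b), (c), (d) applies. Since $\xi_{ij}$ is orthogonal to both $E_i^\perp$ and $F_j^\perp$, it gives a pair $(i,j)$ with
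\[
3\sigma~\leq~|\xi_{ij}\cdot(a-b)|~\leq~1/2 .
\]
The number $\xi_{ij}\cdot(\gamma-\gamma')$ is within $2\sigma$ of an integer. Hence $|\xi_{ij}\cdot(\gamma+a-\gamma'-b)|\geq\sigma$, and (iii) follows.
\end{proof}

\begin{remark}
For $Q(p,q)=p\cdot q$ on $\R^2\times\R^2$ there is an explicit choice. Let $J$ be the rotation by a right angle, and let $G$ be the set of $g\in\R^2$ with $2\leq|g|_\infty\leq6$ and $|g_1|,|g_2|\notin(\frac12,\frac32)$. Up to a dilation one can take $\Lambda=8\Z^4$ and
\begin{align*}
A&=\{x=0,\ |y|_\infty\leq1\}\cup\{x_2=0,\ |y_1|=1\}\cup\{x_1=0,\ |y_2|=1\},\\
B&=\{y=0,\ |x|_\infty\leq1\}\cup\{y+2Jx\in G\}\cup\{y+6Jx\in G\}.
\end{align*}
If $|x|_\infty=1$, then $2Jx$ or $6Jx$ lies in $G$, so the planes in $B$ cover the boundary of its square. The maps $y+2Jx$ and $y+6Jx$ send $A$ into the union of $[-1,1]^2$ and the four lines containing its sides. This union stays away from $G$ modulo $8\Z^2$.
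\end{remark}

\subsection{Barriers and approximate controllability}

From now on $Q$ has index $k\geq2$ on $\R^d$, and $n=\min\{d,k^2\}$. Write $p=(p',p'')\in\R^n\times\R^{d-n}$. Since $2k\leq n\leq d$, there is an invertible matrix $E$ such that
\[
Q(E^Tp)~=~Q_1(p')+Q_2(p''),
\]
where $Q_1$ is nondegenerate of index $k$. If $n=d$ we take $E$ to be the identity. Apply Lemma~\ref{sets} to $Q_1$, and replace the resulting sets $A$, $B$, $\Lambda$ by
\[
A\times\{0\},\qquad B\times\{0\},\qquad\Lambda\times\Z^{d-n},
\]
keeping the same names. Property (iii) still holds. In particular, distinct points of $\Lambda$ are at distance at least $1$. Given $\theta:\Lambda\to[0,1]$, define
\begin{align*}
f_\gamma(x)&\doteq\min\big\{\theta_\gamma,\ (1-\dist(x,\gamma+A))_+\big\},\qquad\qquad w^\theta\doteq\sup_{\gamma\in\Lambda}f_\gamma,\\
g_\gamma(x)&\doteq\max\big\{\theta_\gamma,\ \min\{1,\dist(x,\gamma+B)\}\big\}.
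\end{align*}
All these functions are $1$-Lipschitz, with values in $[0,1]$.

\begin{lemma}\label{barr}
For every $\gamma\in\Lambda$ one has
\begin{equation}\label{order}
f_\gamma\leq w^\theta\leq g_\gamma,\qquad\quad f_\gamma(\gamma)=g_\gamma(\gamma)=\theta_\gamma .
\end{equation}
Moreover, for every $x$, one has $Q_1(p')\leq0$ if $p\in D^+f_\gamma(x)$, and $Q_1(p')\geq0$ if $p\in D^-g_\gamma(x)$.
\end{lemma}
\begin{proof}
Clearly $f_\gamma\leq\theta_\gamma\leq g_\gamma$, with equalities at $\gamma$ because $0\in A\cap B$. If $\gamma'\neq\gamma$, then $\dist(x,\gamma'+A)+\dist(x,\gamma+B)\geq1$ for all $x$, and so $f_{\gamma'}\leq g_\gamma$. This proves \eqref{order}.

Let $\gamma+a$ be a point of $\gamma+A$ nearest to $x$, and let $P$ be the subspace associated with $a$ by Lemma~\ref{sets}(i). For small $v\in P\times\{0\}$ we have $\dist(x+v,\gamma+A)\leq\dist(x,\gamma+A)$, and hence $f_\gamma(x+v)\geq f_\gamma(x)$. If $p\in D^+f_\gamma(x)$, it follows that $0\leq p\cdot v+o(|v|)$ for these $v$. Thus $p'\in P^\perp$ and $Q_1(p')\leq0$. The argument for $g_\gamma$ is the same, using Lemma~\ref{sets}(ii) and $g_\gamma(x+v)\leq g_\gamma(x)$.
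\end{proof}

\noindent{\bf Proof of Theorem~\ref{ThmInt}.}
Here $n=d$ and $Q_1=Q$, so $f_\gamma$ and $g_\gamma$ are stationary sub- and supersolutions of \eqref{HJ}. By comparison,
\[
f_\gamma~\leq~S_tw^\theta~\leq~g_\gamma\qquad\forall~t\geq0,\ \gamma\in\Lambda .
\]
Hence $S_tw^\theta=\theta$ on $\Lambda$. Taking the supremum over $\gamma$ gives $S_tw^\theta\geq w^\theta$, so $S_tw^\theta$ is nondecreasing in $t$. As $t\to\infty$ it converges locally uniformly to a $1$-Lipschitz stationary solution $U^\theta:\R^d\to[0,1]$ that extends $\theta$. Finally,
\[
\|\theta-\tilde\theta\|_\infty~\leq~\|U^\theta-U^{\tilde\theta}\|_\infty~\leq~\|w^\theta-w^{\tilde\theta}\|_\infty~\leq~\|\theta-\tilde\theta\|_\infty ,
\]
so the extension is an isometry.\qed

\medskip
For a general Hamiltonian we rescale the barriers to height $h$ and slope $\delta$. Fix $C_0\geq\|E\|$ such that $C_0^2\geq32\,|Q_2(p'')|$ whenever $|p''|\leq1$. Set
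\[
\lambda_1\doteq\frac{C_0h}{\delta},\qquad\lambda_2\doteq C_0\sqrt{hT},\qquad
\Psi(x)\doteq\Big(\frac{(Ex)'}{\lambda_1},\frac{(Ex)''}{\lambda_2}\Big),\qquad
\rho(\delta)\doteq\max_{|p|\leq\delta}|H(p)-Q(p)| .
\]

\begin{lemma}\label{contr}
Let $h,\delta>0$ satisfy
\begin{equation}\label{cond}
\delta\leq M,\qquad32\,T\rho(\delta)\leq h\leq LM,\qquad\text{and}\qquad h\leq T\delta^2\ \text{ if }n<d .
\end{equation}
Then, for every $\theta:\Lambda\to[0,1]$, the function $u_0^\theta\doteq h\,w^\theta\circ\Psi$ belongs to $\CC$, and
\begin{equation}\label{pin}
\big|S_Tu_0^\theta(x)-h\theta_\gamma\big|~\leq~\frac h8\qquad\text{whenever}\quad\gamma\in\Lambda,\ \ |\Psi(x)-\gamma|\leq\frac1{16}.
\end{equation}
\end{lemma}
\begin{proof}
If $n<d$, then \eqref{cond} gives $\lambda_2\geq\lambda_1$. So in all cases $h\|\Psi\|\leq h\|E\|/\lambda_1\leq\delta$, and $u_0^\theta\in\CC$. Every supergradient of $hf_\gamma\circ\Psi$ has the form $q=E^T(hp'/\lambda_1,\,hp''/\lambda_2)$, where $p$ is a supergradient of $f_\gamma$. Thus $|p|\leq1$ and $|q|\leq\delta$. By Lemma~\ref{barr},
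\[
H(q)~\leq~\frac{h^2}{\lambda_1^2}\,Q_1(p')+\frac{h^2}{\lambda_2^2}\,Q_2(p'')+\rho(\delta)~\leq~\frac h{16T}.
\]
Hence $hf_\gamma\circ\Psi-ht/(16T)$ is a subsolution of \eqref{HJ}. Likewise $hg_\gamma\circ\Psi+ht/(16T)$ is a supersolution. By \eqref{order} and comparison,
\[
hf_\gamma\circ\Psi-\frac h{16}~\leq~S_Tu_0^\theta~\leq~hg_\gamma\circ\Psi+\frac h{16}.
\]
Since $f_\gamma$ and $g_\gamma$ are $1$-Lipschitz and equal $\theta_\gamma$ at $\gamma$, this gives \eqref{pin}.
\end{proof}

We conclude with a counting argument of the type used in~\cite{AGN1,ACN}.

\medskip
\noindent{\bf Proof of the lower bounds \eqref{lowQ}, \eqref{lowP}, \eqref{lowW} of Theorems~\ref{ThmQ} and~\ref{ThmP}.}

\smallskip
{\bf 1.} In this step the constants depend only on $Q$. Since $\Lambda$ is relatively dense, there is $\ell$ such that every open cube of side $\ell$ contains two balls of radius $1/16$ centred at distinct points of $\Lambda$. Assume \eqref{cond} and, for a small enough constant $c_0$,
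\begin{equation}\label{cond2}
\lambda_1\leq c_0L,\qquad\text{and}\qquad\lambda_2\leq c_0L\ \text{ if }n<d .
\end{equation}
The set $\Psi(\Omega)$ contains a box with $n$ sides of length $cL/\lambda_1$ and $d-n$ sides of length $cL/\lambda_2$. It therefore contains
\begin{equation}\label{N}
N~\geq~c\,\Big(\frac{L\delta}{h}\Big)^n\Big(\frac{L^2}{Th}\Big)^{(d-n)/2}
\end{equation}
disjoint open cubes of side $\ell$, which fill a fixed fraction of its volume. Choose two balls as above in each cube. With a word in $\{0,1\}^N$ we associate the function $\theta$ whose values at the centres of the first balls are the letters of the word, and which vanishes elsewhere on $\Lambda$.

Suppose that two words differ in the letter attached to some cube. By \eqref{pin}, the function $|S_Tu_0^\theta-S_Tu_0^{\tilde\theta}|\circ\Psi^{-1}$ is at least $3h/4$ on the first ball of that cube and at most $h/4$ on the second. Its integral over the cube is thus at least $ch$. By the Poincar\'e inequality, so is the integral of the norm of its gradient. The words of Lemma~\ref{count}(ii) therefore give $2^{N/8}$ solutions whose mutual distances in $\LL^1(\Omega)$ are at least $ch$. When $n=d$, their mutual distances in $\WW^{1,1}(\Omega)$ are at least $ch/\lambda_1=c\delta/C_0$. Hence, for some $c_1>0$,
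\begin{align}
\HH_{c_1h}\big(S_T(\CC)\ |\ \LL^1(\Omega)\big)~&\geq~N/8,\label{fin1}\\
\HH_{c_1\delta}\big(S_T(\CC)\ |\ \WW^{1,1}(\Omega)\big)~&\geq~N/8\qquad\text{if }n=d.\label{fin2}
\end{align}

\smallskip
{\bf 2.} Assume {\bf (Q)}, so that $\rho=0$. Take $\delta=M$ and $h=\ve/c_1$. If $k\geq\sqrt d$, then $n=d$, and \eqref{cond}, \eqref{cond2} hold for $\ve\leq cLM$, whatever $T$ is. Then \eqref{N} and \eqref{fin1} give \eqref{lowQ}. If $n<d$, the conditions hold for small $\ve$, and we obtain \eqref{lowP} with $\alpha=n+(d-n)/2=(d+n)/2$.

\smallskip
{\bf 3.} Assume {\bf (P)}, so that $\rho(\delta)\leq C_1\delta^{m+1}$ for some $C_1>0$ and all small $\delta$. Take $h=32\,C_1T\delta^{m+1}$. Since $m>1$, the conditions \eqref{cond} and \eqref{cond2} hold for all small $\delta$. Choosing $\delta$ so that $c_1h=\ve$, we obtain from \eqref{N} and \eqref{fin1} the exponent
\[
\frac{nm}{m+1}+\frac{d-n}2~=~\frac d2+\frac n2\cdot\frac{m-1}{m+1},
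\]
which is \eqref{lowP}. If $n=d$, we choose instead $c_1\delta=\ve$. Then \eqref{N} and \eqref{fin2} give \eqref{lowW}.\qed

\begin{remark}
When $n=d$ and $\rho=0$, the barriers use only the sign of the Hamiltonian. Hence Theorem~\ref{ThmQ}(i) and Theorem~\ref{ThmInt} hold for every locally Lipschitz $H$ that has the same sign as $Q$ at every point. An example is the pursuit--evasion Hamiltonian $H(p,q)=|p|-|q|$ on $\R^k\times\R^k$, for any $k\geq2$.
\end{remark}

\end{document}
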